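\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\T{\mathrm{T}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Aff{\mathrm{Aff}}
\def\MM{\mathcal{M}}
\def\gg{\mathfrak{g}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title{Maximal counterexamples to the converse of Forni's criterion:\\ homological dimension one and simple Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In genus $g=7$ and in every genus $g\ge 9$, we construct square-tiled surfaces on which any two parallel cylinders are homologous, and whose Kontsevich--Zorich exponents are all positive and distinct. Forni's criterion detects only the tautological exponent of these surfaces, so it misses $g-1$ positive exponents, the largest possible number. The counterexamples of Delecroix and Matheus miss one. We also show that $5$ is the smallest genus $g\geq2$ in which a square-tiled surface of homological dimension one can have no zero exponent.
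\end{abstract}

\section{Introduction}

A square-tiled surface $S$ is a finite cover of a flat torus branched over torsion points. Its $\SL(2,\RR)$-orbit in the moduli space $\Omega\MM_g$ of translation surfaces is closed, and is called a Teichm\"uller curve. Parallel transport of homology along this orbit defines the Kontsevich--Zorich (KZ) cocycle. We write $1=\nu_1>\nu_2\ge\dots\ge\nu_g\ge0$ for its non-negative Lyapunov exponents with respect to Haar measure; the strict inequality is proved in \cite{F1}.

In each rational direction, $S$ is a union of cylinders, whose core curves span an isotropic subspace of $H_1(S;\QQ)$. The largest dimension of these subspaces is the \emph{homological dimension} of $S$. It lies between $1$ and $g$. For square-tiled surfaces, Forni's criterion reads as follows.

\begin{theorem}[\cite{F2}]
If $S$ has homological dimension $k$, then $\nu_k>0$.
\end{theorem}

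Delecroix and Matheus \cite{DM} disproved the converse. They found two surfaces, of genus $3$ and $4$, with homological dimension $g-1$ and $\nu_1>\dots>\nu_g>0$. This note shows that the same conclusion can hold when the homological dimension is $1$.

Surfaces of homological dimension one have been studied before. The first examples are the Eierlegende Wollmilchsau and the Ornithorynque, for which $\nu_2=0$ (see \cite{FMZ}). Matheus and Yoccoz \cite{MY} gave an infinite family, which was generalized by Apisa and Wright \cite{AW}. We refer to Apisa \cite{Ap} for a systematic study, and for the relation with McMullen's surfaces all of whose cusps have rank one. By work of M\"oller \cite{Mo} and Aulicino--Norton \cite{AN}, $\nu_2$ vanishes only for the first two examples. This gives no control on $\nu_g$: the Matheus--Yoccoz surfaces cover a rigid curve, and so have $\nu_g=0$. We know of no earlier example of homological dimension one and genus $g\ge2$ with $\nu_g>0$.

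Let $\T=\RR^2/\ZZ^2$. A \emph{configuration} is a finite set $A\subset\RR^2$ of even cardinality. Its \emph{support} $B(A)$ is the set of points of $\T$ with an odd number of preimages in $A$. Joining the points of $A$ in pairs by paths and projecting to $\T$ gives a class in $H_1(\T,B(A);\FF_2)$ which depends only on $A$. Intersection with this class defines a double cover $S(A)\to\T$ branched over $B(A)$. Every double cover of $\T$ arises in this way.

Put $\alpha=(1,0)$, $\beta=(-1,-1)$, $\gamma=(0,1)$. The linear map $\sigma(x,y)=(y-x,-x)$ permutes these vectors cyclically. With $F=\{(1,\pm1),(5,\pm1),(2,0),(2,4)\}$, and $\sd$ denoting symmetric difference, set
\begin{gather*}
K=\tfrac12\{0,\alpha,\beta,\gamma\},\qquad X=\tfrac14\{\pm\alpha,\pm\beta,\pm\gamma\},\qquad Y=\tfrac18(F\cup\sigma F\cup\sigma^2F),\\
X'=X\sd(\tfrac14\beta+K),\qquad Y'=Y\sd(\tfrac14\alpha+K).
\end{gather*}
The supports have $4$ points for $K$, $6$ points for $X$ and $X'$, and $18$ points for $Y$ and $Y'$ (see Figure~\ref{fig}). The surface $S(K)$ is the Eierlegende Wollmilchsau. To each genus $g=7$ or $g\ge9$ we attach a list of \emph{blocks} $A_0,\dots,A_k$, in which $K$ occurs $r\geq0$ times:
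\[
\begin{array}{c|c|c}
 & r\text{ even} & r\text{ odd}\\ \hline
g=7+2r & X,X',K,\dots,K & X,X,K,\dots,K\\
g=10+2r & Y,K,\dots,K & Y',K,\dots,K
\end{array}
\]
Let $t_0=0$, and let $t=(t_1,\dots,t_k)\in(\RR^2)^k$ be such that the supports of the $t_j+A_j$ are disjoint. We define
\[
S_g(t)=S\bigl((t_0+A_0)\sd\cdots\sd(t_k+A_k)\bigr)\in\Omega\MM_g(1^{2g-2}).
\]
This surface is square-tiled when $t$ is rational. For $g=10$ there is no parameter, and $S_{10}=S(Y)$ has $128$ squares.

We first show that Forni's criterion gives only the tautological exponent of these surfaces.

\begin{proposition}\label{p.cyl}
For rational $t$, the core curves of the cylinders of $S_g(t)$ in any given rational direction are all homologous. In particular $S_g(t)$ has homological dimension $1$.
\end{proposition}

Our main result is that all the exponents are nevertheless positive and distinct.

\begin{theorem}\label{t.main}
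Let $g=7$ or $g\ge9$. There is a rational $t$ such that the exponents of $S_g(t)$ satisfy
\[
1=\nu_1>\nu_2>\dots>\nu_g>0 ,
\]
and such that its affine group acts on the non-tautological part of homology through a Zariski dense subgroup of $\Sp(2g-2,\RR)$. For $g\ne10$ this holds for all rational $t$ outside a closed nowhere dense set, and hence for infinitely many Teichm\"uller curves.
\end{theorem}

Some restriction on the genus is necessary, and we determine where the phenomenon starts.

\begin{theorem}\label{t.small}
A square-tiled surface of homological dimension $1$ and genus $2\le g\le4$ has $\nu_2=0$. In genus $5$ there is a square-tiled surface of homological dimension $1$ with $\nu_2=\nu_3=\nu_4=\nu_5=1/8$.
\end{theorem}

\begin{remark}
Three genera remain undecided. We do not know whether homological dimension one is compatible with a simple spectrum for $g=5,6,8$, nor whether it is compatible with $\nu_g>0$ for $g=6,8$. Also, for $g\neq10$ our proof does not identify the exceptional set of parameters.
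\end{remark}

The supports of the blocks meet every closed geodesic of $\T$ in an even number of points, like the sets of even type of finite geometry. They were found with the divisibility test of Appendix~\ref{a.blocks}. No computer calculation is used.

\section{Proof of the results for $S_g(t)\in\Omega\MM_g(1^{2g-2})$}

Let $H=H_1^{(0)}(S;\QQ)$ be the space of classes of zero holonomy, and $\langle\cdot,\cdot\rangle$ the intersection form. For a double cover of a torus with $n$ branch points, $H$ is the $(-1)$-eigenspace of the deck involution and has dimension $n$. We obtain simplicity from a criterion of Eskin and Matheus.

\begin{theorem}[\cite{EM}, Theorem 1(b)]\label{t.EM}
If the image of the affine group $\Aff(S)$ in $\Sp(H)$ is Zariski dense, then the Lyapunov spectrum on $H$ is simple, that is, $\nu_2>\dots>\nu_g>0$.
\end{theorem}

In \cite{EM} the surface has no automorphisms, so that $\Aff(S)$ is a lattice in $\SL(2,\RR)$. In general one applies the same proof to a torsion-free subgroup of finite index of $\Aff(S)$. This changes neither the exponents nor the Zariski density.

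We begin with the cylinders.

\begin{lemma}\label{l.sum}
Let $S\in\Omega\MM_g(\kappa_1,\dots,\kappa_n)$ be square-tiled. It has homological dimension $1$ if and only if there is a translation cover $\pi:S\to E$ of a torus such that every closed geodesic of $E$ avoiding the branch points has connected preimage. In that case parallel core curves are homologous and, with $d=\deg\pi$,
\begin{equation}\label{e.sum}
\nu_1+\dots+\nu_g=\frac1{12}\sum_i\frac{\kappa_i(\kappa_i+2)}{\kappa_i+1}+\frac1d\ \le\ \frac{g-1}4+\frac1d ,
\end{equation}
with equality when all zeros are simple.
\end{lemma}

\begin{proof}
If $\pi$ exists, parallel core curves are the full preimages of parallel geodesics, so they are homologous.

Conversely, assume that the homological dimension is $1$. Take $E=\CC/\Lambda$, where $\Lambda$ is the lattice of absolute periods. Parallel core curves have primitive and positively proportional classes, so these classes are equal. If the preimage of a closed geodesic $\ell$ has $j$ components, its class is therefore divisible by $j$. This class is Poincar\'e dual to the pull-back of a primitive class of $H^1(E;\ZZ)$. The pull-back is primitive because $H_1(S;\ZZ)\to H_1(E;\ZZ)$ is onto. Hence $j=1$.

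By the Eskin--Kontsevich--Zorich formula \cite{EKZ}, the sum of the exponents is the sum of two terms. One is the first term of \eqref{e.sum}. The other is the average, over the $\SL(2,\ZZ)$-orbit of $S$, of the sum of the ratios height/circumference of the horizontal cylinders. After a linear change, $E=\RR^2/N\ZZ^2$ and the branch points are integral. On each surface of the orbit the horizontal cylinders then have circumference $dN$ and total height $N$, so the average is $1/d$. Finally $\kappa(\kappa+2)/(\kappa+1)\le3\kappa/2$, with equality for $\kappa=1$.
\end{proof}

The closed geodesics of $\T$ are the curves $\{\phi\equiv s \bmod 1\}$, where $\phi$ is a primitive integral linear form. For $s\notin\phi(A)+\ZZ$, counting crossings shows that the monodromy of $S(A)$ along this geodesic is
\[
m_A(\phi,s)=\sum_{p\in A}\lfloor\phi(p)-s\rfloor\ \in\ \FF_2 .
\]
The preimage of the geodesic is connected exactly when $m_A(\phi,s)=1$. Clearly $m_{A\sd A'}=m_A+m_{A'}$. We call $A$ \emph{balanced} if $m_A(\phi,s)$ does not depend on $s$. In that case $m_{t+A}=m_A$ for every $t\in\RR^2$.

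\begin{lemma}\label{l.blocks}
The configuration $X$ is balanced, and $m_K\equiv m_Y\equiv1$. Moreover $m_Z\equiv1$ for
\[
Z=\tfrac14\bigl(\{0,1,2,3\}\times\{0,1\}\bigr)\sd\{0,\beta\}.
\]
\end{lemma}

This is a direct calculation, given in Appendix~\ref{a.blocks}.

\begin{proof}[Proof of Proposition~\ref{p.cyl}]
By Lemma~\ref{l.blocks}, all blocks are balanced, $m_{X'}=m_X+1$ and $m_{Y'}=0$. In each of the four lists, the functions $m_{A_j}$ therefore add up to $1$. Thus $S_g(t)$ has $m\equiv1$ for every $t$, and Lemma~\ref{l.sum} applies with $d=2$.
\end{proof}

A double cover with $m\equiv1$ is determined by its branch set $B$, because $H_1(\T\smallsetminus B)$ is generated by closed geodesics and small loops around the points of $B$. In particular, every affine map of $\T$ preserving $B$ lifts to the cover.

Proposition~\ref{p.cyl} implies that parabolic affine maps act on $H$ with finite order. For $g\ne10$ we find unipotent elements by moving the blocks instead. We then return to Teichm\"uller curves by means of the following case of a theorem of Eskin, Filip and Wright.

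\begin{theorem}[\cite{EFW}, Theorems 1.1 and 1.3]\label{t.EFW}
Let $\MM$ be an affine invariant submanifold, and let $V$ be a flat symplectic subbundle of the Hodge bundle over $\MM$, orthogonal to the tautological plane, whose monodromy is Zariski dense in $\Sp(V)$. There is a finite union $\mathcal B$ of proper affine invariant submanifolds of $\MM$ such that the monodromy of $V$ is Zariski dense in $\Sp(V)$ over every Teichm\"uller curve of $\MM$ not contained in $\mathcal B$.
\end{theorem}

Let $g\neq10$. Write $B_j=B(A_j)$, and label the branch points of $S_g(t)$ by the disjoint union $B=\bigsqcup B_j$. The surface depends only on $t$ modulo $\ZZ^{2k}$. The admissible parameters form an open set $U\subset\T^k$, which is connected since its complement has codimension two. Fix a base point in $U$, with corresponding surface $S$. Loops in $U$ give homeomorphisms of $(\T,B)$, whose lifts to $S$ form a group $\Pi$.

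\begin{definition}
A \emph{double collision} is a permutation $(p_1\,q_1)(p_2\,q_2)$ of $B$ such that, for some $i\ne j$ and $u\in\T$, we have $B_i\cap(u+B_j)=\{p_1,p_2\}$ with $p_a=u+q_a$ and $q_a\in B_j$.
\end{definition}

\begin{lemma}\label{l.coll}
The double collisions generate a transitive group of permutations of $B$, and there are two of them which move exactly one common point.
\end{lemma}

\begin{proof}
Suppose first that $r\ge1$, and let $B_i$ be the support of a block other than $K$. Every coset of the $2$-torsion subgroup $\T[2]$ meets $B_i$ in the empty set or in a pair $\{p,p+e\}$, and all three values of $e\ne0$ occur. The support of $K$ is $\T[2]$. So for every $p\in B_i$ and every point $q$ of a copy of $K$, the permutation $(p\ \,q)(p+e\ \,q+e)$ is a double collision. This gives transitivity. Taking the same $q$ and two pairs with different $e$ gives the second assertion.

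Now let $g=7$, and multiply coordinates by $4$. The abscissas of the points in each row are
\[
\begin{array}{c|cccc}
 & y=0&y=1&y=2&y=3\\ \hline
B_0&\{1,3\}&\{0,1\}&\emptyset&\{0,3\}\\
B_1&\{1,3\}&\{0,3\}&\emptyset&\{0,1\}
\end{array}
\]
In $\ZZ/4$, a pair of opposite points and a pair of adjacent points have exactly one point in common. Hence every $u=(x,\pm1)$ with $x\in\ZZ/4$ gives a double collision, and each point with $y=0$ in one block collides with each point with $y\ne0$ in the other. This leaves at most two orbits. Both sets are symmetric under $x\leftrightarrow y$, so $(0,1)\in B_0$ also collides with $(1,3)\in B_1$, which joins the two orbits.

The collision $u=(0,1)$ moves $(1,0),(1,1)\in B_0$ and $(1,3),(1,0)\in B_1$. The collision $u=(1,1)$ moves $(1,0),(0,1)\in B_0$ and $(0,3),(3,0)\in B_1$. Their only common point is $(1,0)\in B_0$.
\end{proof}

The next lemma is a variant of the classical argument for groups generated by transvections (see \cite[\S4.4]{De}). Here the transvections come in pairs, and we separate them $2$-adically.

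\begin{lemma}\label{l.dense}
The image of $\Pi$ is Zariski dense in $\Sp(H)$.
\end{lemma}

\begin{proof}
Let $G$ be the Zariski closure of the image, and $\gg$ its Lie algebra over $\QQ_2$. For a vector $v$, put $N_v=\langle\cdot,v\rangle v$. The preimage of a simple arc $\delta$ joining two branch points is a closed curve $\hat\delta$, whose class lies in $H$. The half twist along $\delta$ lifts to the Dehn twist along $\hat\delta$. We use two facts about reduction modulo $2$.
\begin{enumerate}
\item[(i)] $\langle\hat\delta,\hat\delta'\rangle$ is congruent to the number of common endpoints of $\delta$ and $\delta'$, since interior crossings lift to pairs of crossings.
\item[(ii)] The transfer map $H_1(\T,B;\FF_2)\to H_1(S;\FF_2)$, $\delta\mapsto\hat\delta$, has rank $|B|=\dim H$. Indeed its source has dimension $|B|+1$, and its kernel is spanned by the class defining the cover.
\end{enumerate}

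\emph{Step 1: permutations.} Consider a double collision $(p_1\,q_1)(p_2\,q_2)$. Take a loop in $U$ which turns once around the corresponding locus $t_j-t_i=u$, near a general point of it. This loop is the square of the product of the half twists along two disjoint arcs $\delta_a$ from $p_a$ to $q_a$. Up to sign it acts on $H$ as $\exp(\pm2N)$, where
\[
N=N_{\hat\delta_1}+N_{\hat\delta_2},\qquad N^2=0 .
\]
So $N\in\gg$, and $G$ also contains $\exp(\pm N)$, which is the action of the product of the two Dehn twists. Let $\Pi'$ be the group generated by $\Pi$ and all these products. It acts on $H$ through $G$, and on $B$ through the group $\Sigma$ generated by the double collisions.

We claim that $\Sigma$ contains the alternating group. The commutator of the two collisions of Lemma~\ref{l.coll} is a $3$-cycle. Call two points equivalent if they are linked by a chain of supports of $3$-cycles of $\Sigma$. Then $\Sigma$ permutes the equivalence classes and contains the alternating group of each. A permutation which moves only four points must preserve a class with at least three points. By transitivity, this class is $B$.

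\emph{Step 2: one transvection.} Let $N$ and $N'=N_{\hat\delta'_1}+N_{\hat\delta'_2}$ come from the two collisions of Lemma~\ref{l.coll}, with the common point on $\delta_1$ and $\delta_1'$. Put $M_{ab}=\langle\hat\delta'_b,\hat\delta_a\rangle$ and $Q=MM^{t}$. By (i), $Q\equiv\mathrm{diag}(1,0)\bmod2$. Since $N^2=0$,
\[
\tfrac12[N,[N,N']]=-NN'N=N_{N\hat\delta_1'}+N_{N\hat\delta_2'}=\sum_{a,b}Q_{ab}\langle\cdot,\hat\delta_a\rangle\hat\delta_b .
\]
By Hensel's lemma, $Q$ has an eigenvalue $\mu\in2\ZZ_2$. The symmetric matrix $Q-\mu I$ has rank one, so it is a unit multiple of $(1,\varepsilon)^t(1,\varepsilon)$ with $\varepsilon\in2\ZZ_2$. Subtracting $\mu N$ from the element above, we get $N_v\in\gg$ for $v=\hat\delta_1+\varepsilon\hat\delta_2$.

\emph{Step 3: all transvections.} Let $\Delta=\Pi'v$. Then $N_w\in\gg$ for all $w\in\Delta$, and $hv$ is congruent modulo $2$ to the preimage of the arc $h\delta_1$. By Step~1, every pair of branch points is joined by such an arc. By (i), the graph on $\Delta$ joining non-orthogonal vectors is therefore connected.

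Moving one of the two blocks which contain the endpoints of $\delta_1$ around a loop of $\T$ adds the class of this loop to $\delta_1$. Hence the arcs $h\delta_1$ span $H_1(\T,B;\FF_2)$. By (ii), $\Delta$ spans $H\otimes\QQ_2$.

Let $V\ni v$ be a maximal subspace such that $N_u\in\gg$ for all $u\in V$. Suppose that $w\in\Delta$ is not orthogonal to $V$. The identity
\[
[N_u,N_w]=\langle w,u\rangle(N_{u+w}-N_u-N_w)
\]
gives $N_{u+w}\in\gg$ for Zariski generic $u\in V$, hence for all $u\in V$. So $w\in V$ by maximality. By connectedness $\Delta\subset V$, and thus $V=H\otimes\QQ_2$. The $N_u$ span the symplectic Lie algebra, so $G=\Sp(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} for $g\ne10$]
Let $\MM$ be the union of the $\mathrm{GL}^+(2,\RR)$-orbits of the surfaces $S_g(t)$, $t\in U$. It is closed in the stratum, because a degeneration of the torus or a collision of branch points produces a short saddle connection. The relative periods are fixed rational linear combinations of the two periods of the torus and of the positions of the blocks. So $\MM$ is an affine invariant submanifold, of complex dimension $k+2>2$.

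By Lemma~\ref{l.dense}, Theorem~\ref{t.EFW} applies to the flat bundle $H$ over $\MM$. The set of $t$ with $S_g(t)\in\mathcal B$ is closed. It has empty interior, since $\mathcal B$ is invariant and nowhere dense in $\MM$. For rational $t$ outside this set, $\Aff(S_g(t))$ has Zariski dense image in $\Sp(H)$, and Theorem~\ref{t.EM} applies. The resulting Teichm\"uller curves are dense in $\MM$, so there are infinitely many.
\end{proof}

\section{Proof of the results for $S_{10}\in\Omega\MM_{10}(1^{18})$}\label{s.ten}

Here there is a single block and nothing to move. We use the Prym variety, whose rational homology is $H$, and the following two results. We shall compute its generic endomorphism algebra at the horizontal cusp.

\begin{theorem}\label{t.RA}
\emph{(a)} \cite[Theorem 1]{Ri} A complex abelian variety of odd dimension with endomorphism algebra $\QQ$ has the full symplectic group as its Hodge group.

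\emph{(b)} \cite[Theorem 1]{An} For a family of polarized abelian varieties over a smooth algebraic curve, the identity component of the Zariski closure of the monodromy is normal in the Hodge group of a very general fibre.
\end{theorem}

Consider first any configuration $A\subset\frac1N\ZZ^2$ with $N$ even and $m_A\equiv1$. Rescale so that the torus is $\RR^2/N\ZZ^2$. We call the circles $y=j$ \emph{rows} and the circles $x=i$ \emph{columns}, for $i,j\in\ZZ/N$. The branch points cut them into closed \emph{segments}. Let $V_j\subset H$ be spanned by the classes $\hat s$ of the segments $s$ of row $j$, and define $V_i'$ in the same way for column $i$. For $\tau$ in the upper half-plane, the coordinate $x+\tau y$ defines a complex structure on $S(A)$, and hence a complex structure $J_\tau$ on $H\otimes\RR$.

\begin{lemma}\label{l.rows}
\begin{enumerate}
\item[(a)] $H$ is the orthogonal direct sum of the $V_j$, and the classes $\hat s$ in row $j$ form a basis of $V_j$.
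\item[(b)] As $\tau\to i\infty$, $J_\tau$ tends to the direct sum $J_\infty$ of the Hodge structures on $V_j=H_1(C_j;\QQ)$, where
\[
C_j:\quad w^2=z\prod_{(x,j)\in B(A)}\bigl(z-e^{2\pi ix/N}\bigr).
\]
\item[(c)] The map $(x,y)\mapsto(x+Ny,y)$ has a lift $R$ which acts on $V_j$ as $(-1)^j$.
\item[(d)] If $V_j\neq0$, the class of a vertical segment has a non-zero component in $V_j$ if and only if the segment meets row $j$. If $V_i'\neq0$, a vector $\sum c_s\hat s\in V_j$ is orthogonal to $V'_i$ if and only if $c_s=0$ for every $s$ containing $(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each circle $y=j+\frac12$ has connected preimage. Pinching these preimages gives a nodal curve with components $C_j$, which is the limit of $S(A)$ as $\tau\to i\infty$. The pinched curves are invariant under the deck involution, so they are orthogonal to $H$. This gives $H=\bigoplus H_1(C_j;\QQ)$ and the convergence of the Hodge structure. The number of segments of row $j$ is twice the genus of $C_j$. Their classes are independent, since the preimage of a ray from $0$ to $\infty$ through the interior of $s$ pairs non-trivially with $\hat s$ only. This proves (a) and (b).

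The map in (c) fixes each row pointwise and is a Dehn twist on each band between consecutive rows. The preimage of such a band is a single annulus. So a lift acts over consecutive rows alternately as the identity and as the deck involution.

For (d), note that a row and a column meet in one point. If it is not a branch point, the two segments through it have pairing $\pm2$. If it is a branch point, two horizontal and two vertical segments end there. In a local coordinate upstairs their preimages are lines of angles $0,\frac\pi2$ and $\frac\pi4,\frac{3\pi}4$. Up to signs, their pairing matrix is then $\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, which is invertible. All other pairings between segments of this row and of this column vanish.
\end{proof}

From now on $A=Y$ and $N=8$. The map $\sigma$ lifts to $S_{10}$ and sends $V'_{-j}$ to $V_j$.

\begin{figure}[ht]
\[
\begin{array}{c|cccccccc}
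7&\bullet&\bullet&\cdot&\cdot&\cdot&\bullet&\bullet&\cdot\\
6&\cdot&\bullet&\bullet&\cdot&\bullet&\cdot&\bullet&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
4&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\bullet\\
3&\cdot&\cdot&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot\\
2&\bullet&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&\bullet&\cdot&\cdot&\cdot&\bullet&\cdot&\cdot\\
0&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\bullet\\ \hline
 &0&1&2&3&4&5&6&7
\end{array}
\]
\caption{The $18$ branch points of $S_{10}$ in $(\ZZ/8)^2$.}\label{fig}
\end{figure}

\begin{lemma}\label{l.three}
The elliptic curve $C_1$ has endomorphism algebra $\QQ(i)$ and is not an isogeny factor of $\mathrm{Jac}(C_j)$ for any $j\ne1$.
\end{lemma}

\begin{proof}
The curve $C_1$ has the form $w^2=z(z^2-\xi^2)$, which gives the first assertion. We reduce modulo a prime above $3$. The eighth roots of unity remain distinct, so all the $C_j$ have good reduction. In characteristic $3$, the Jacobian of $w^2=\sum c_kz^k$ is ordinary if and only if the Cartier--Manin matrix $(c_{3a-b})$ is invertible \cite{Yu}.

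For $w^2=z(z-\xi)(z-\eta)$ this matrix is $c_2=-(\xi+\eta)$. Hence $C_1$ is supersingular, while $C_0,C_2,C_3,C_4$ are ordinary. The curve $C_5$ is rational. Rows $6$ and $7$ each contain two opposite points, so $C_6$ and $C_7$ have the form $w^2=z(z^2-\xi^2)(z-\eta)(z-\eta')$. The determinant is then
\[
c_2c_4-c_1c_5=-\xi^2(\eta^2+\eta\eta'+\eta'^2)=-\xi^2(\eta-\eta')^2\ne0 .
\]
A supersingular elliptic curve is not a factor of an ordinary abelian variety.
\end{proof}

\begin{lemma}\label{l.end}
The algebra $D$ of endomorphisms of $H$ which commute with every $J_\tau$ is $\QQ$.
\end{lemma}

\begin{proof}
The algebra $D$ is stable under the symplectic adjoint $e\mapsto e^*$, is normalized by $\Aff(S_{10})$, and commutes with $J_\infty$. By Lemma~\ref{l.three} it preserves $V_1$ and acts there through $\QQ(i)$. It therefore also preserves $V'_7=\sigma^{-1}V_1$ and the orthogonal of $V_7'$. The point $(7,1)$ is not a branch point, so $V_1\cap (V_7')^{\perp}$ is a rational line by Lemma~\ref{l.rows}(d). This line is $D$-stable. Hence $D$ acts on $V_1$ by a character $\lambda:D\to\QQ$, and $\lambda(e^*)=\lambda(e)$. Put
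\[
W=\{v\in H:\ ev=\lambda(e)v\text{ for all }e\in D\}.
\]
We must show that $W=H$.

The algebra $D$ also acts by a character on $V_7'$. This character is $\lambda$, because $V_7'$ is not orthogonal to $V_1$. An affine map $h$ sends $W$ to the eigenspace of some character, so $hW=W$ as soon as $hW\cap W\neq0$. Thus $W$ is invariant under $\sigma$ and $R$. It is also a Hodge substructure for $J_\infty$.

Let $I=\{j:V_j\subset W\}$. We have the following three rules.
\begin{itemize}
\item If $j\in I$, then $V'_{-j}\subset W$.
\item If $v\in W$, then the sum of its components in the even rows lies in $W$, and so does the sum of its components in the odd rows.
\item If $\dim V_j=2$ and $V_j\cap W\ne0$, then $j\in I$.
\end{itemize}
Starting from $1\in I$, we apply them with Lemma~\ref{l.rows}(d) and Figure~\ref{fig}:
\[
\begin{array}{c|c|c|c}
\text{column}&\text{segment}&\text{rows met, of one parity}&\text{conclusion}\\ \hline
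7&0\le y\le4&1,3&3\in I\\
5&-1\le y\le1&0&0\in I\\
0&-1\le y\le2&0,2&2\in I\\
7&0\le y\le4&0,2,4&4\in I
\end{array}
\]
Hence $W^\perp\subset V_6\oplus V_7$. Using $R$, we get $W^\perp=(W^\perp\cap V_6)\oplus(W^\perp\cap V_7)$. Both summands are Hodge substructures, so they have even dimension, and both are orthogonal to $V_i'$ for $i=0,4,5,6,7$. These five columns meet all four segments of row $7$, and three of the four segments of row $6$. By Lemma~\ref{l.rows}(d), the summands have dimension at most one. So $W^\perp=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} for $g=10$]
For very general $\tau$, the Prym variety has dimension $9$ and endomorphism algebra $D=\QQ$. By Theorem~\ref{t.RA}, the identity component of the Zariski closure of the image of $\Aff(S_{10})$ is normal in $\Sp(H)$. It is not trivial, since \eqref{e.sum} gives $\nu_2+\dots+\nu_{10}=7/4$. So it is $\Sp(H)$, and Theorem~\ref{t.EM} applies.
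\end{proof}

\section{Proof of the results in genus at most $5$}

We need one more fact on configurations, proved in Appendix~\ref{a.six}.

\begin{lemma}\label{l.six}
Suppose that $B(A)$ consists of torsion points, that $0<|B(A)|\le6$, and that $m_A$ is constant. Then $|B(A)|=4$ and $m_A\equiv1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.small}]
Suppose that $S$ has homological dimension $1$, genus $2\le g\le4$, and $\nu_2>0$. Take $\pi$ as in Lemma~\ref{l.sum}; its degree $d$ is at least $2$. The right-hand side of \eqref{e.sum} exceeds $1$, which forces $g=4$ and $d\le3$.

If $d=2$, there are six branch points and $m\equiv1$, contrary to Lemma~\ref{l.six}. If $d=3$, closed geodesics have $3$-cycles as monodromy. The signature of the monodromy then defines a double cover with $m\equiv0$, branched at the images of the simple zeros. There are at most six of these, so by Lemma~\ref{l.six} there are none. Thus $S\in\Omega\MM_4(2,2,2)$, and \eqref{e.sum} gives $\sum\nu_i=\frac23+\frac13=1$. This is a contradiction.

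Now let $S=S(Z)$, with $Z$ as in Lemma~\ref{l.blocks}. It has genus $5$ and homological dimension $1$, and $\nu_2+\dots+\nu_5=\frac12$ by \eqref{e.sum}. The translation by $(\frac14,0)$ lifts to an automorphism $\theta$ of $S$. Since $m_Z\equiv1$, the map $\theta^4$ is the deck involution. So $H\otimes\CC$ is the sum of four two-dimensional eigenspaces $H_\zeta$ of $\theta$, with $\zeta^4=-1$. They define flat subbundles over a finite Galois cover of the Teichm\"uller curve.

Lemma~\ref{l.rows}(c), applied to columns, gives an affine map $R'$ acting on $V_i'$ as $(-1)^i$. As $\theta V'_i=V'_{i+1}$, the map $R'$ anticommutes with $\theta$ on $H$, and so exchanges $H_\zeta$ and $H_{-\zeta}$. Complex conjugation exchanges $H_\zeta$ and $H_{\bar\zeta}$. The four subbundles therefore have the same two exponents. By the symmetry of the spectrum these are $\pm\nu$ for some $\nu\ge0$, and $4\nu=\frac12$.
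\end{proof}

\appendix

\section{Proof of Lemma~\ref{l.blocks}}\label{a.blocks}

Let $A\subset\frac1N\ZZ^2$, where $N$ is a power of $2$, and fix $\phi$. Put $w=1+z$ and
\[
P=\sum_{p\in A}z^{N\phi(p)}\in\FF_2[z^{\pm1}].
\]
The coefficient of $z^j$ in $P/w$ is the parity of the number of $p\in A$ with $N\phi(p)\le j$. This is the number of crossings, modulo $2$, of the line $N\phi=j+\frac12$ with paths joining the points of $A$ in pairs. Therefore
\[
P/w\equiv\sum_{j=0}^{N-1}m_A\Bigl(\phi,\frac{j+1/2}N\Bigr)z^j\pmod{z^N-1}.
\]
Since $z^N-1=w^N$ and $1+z+\dots+z^{N-1}=w^{N-1}$, we obtain the following test: \emph{if $P\equiv\epsilon\, w^N \pmod{w^{N+1}}$ with $\epsilon\in\FF_2$, then $m_A(\phi,s)=\epsilon$ for all $s$.}

Let $a,b,c$ be the values of $\phi$ at $\alpha,\beta,\gamma$. Their sum is zero, and exactly one of them is even. Write $\bar a=\binom a2$, and similarly $\bar b,\bar c$. Then $\bar a+\bar b+\bar c=a^2+ac+c^2$ is odd.

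For $K$, with $N=2$, we have $P=1+z^a+z^b+z^c\equiv(\bar a+\bar b+\bar c)w^2=w^2$ modulo $w^3$. So $m_K\equiv1$.

For $X$, with $N=4$, we have $P=(1+z^a)(1+z^b)(1+z^c)$, which is divisible by $w^4$. So $X$ is balanced.

For $\frac14(\{0,1,2,3\}\times\{0,1\})$, with $N=4$, we have $P=(1+z^a)^3(1+z^c)\equiv ac\,w^4$ modulo $w^5$. The configuration $\{0,\beta\}$ has $m=a+c$. So $m_Z=ac+a+c=1$.

For $Y$, with $N=8$, the polynomial $P$ is the sum of
\[
z^{a-c}(1+z^{4a})(1+z^{2c})+z^{2a}(1+z^{4c})
\]
over the cyclic permutations of $(a,b,c)$. We may thus assume that $c$ is even. We use $z^{2k}=(1+w^2)^k$, $z^{4k}=(1+w^4)^k$ and $\frac{b-a}2\equiv\bar a+\bar b\bmod 2$. Modulo $w^9$, the six terms are
\begin{align*}
z^{a-c}(1+z^{4a})(1+z^{2c})&\equiv\bar c\,w^8, & z^{2a}(1+z^{4c})&\equiv\bar c\,w^8,\\
z^{b-a}(1+z^{4b})(1+z^{2a})&\equiv w^6+\bar b\,w^8, & z^{2b}(1+z^{4a})&\equiv w^4+w^6+(\bar a+\bar b)w^8,\\
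z^{c-b}(1+z^{4c})(1+z^{2b})&\equiv0, & z^{2c}(1+z^{4b})&\equiv w^4+(\bar b+\bar c)w^8 .
\end{align*}
Their sum is $(\bar a+\bar b+\bar c)w^8=w^8$. So $m_Y\equiv1$. \qed

\section{Proof of Lemma~\ref{l.six}}\label{a.six}

Call a finite set of torsion points \emph{even} if it meets every closed geodesic in an even number of points. The support of a balanced configuration is even.

\emph{Removing odd torsion.} Let $B\subset\T[2^kM]$ be even, with $M$ odd. Write its points as $q=q'+q''$ with $q'\in\T[2^k]$ and $q''\in\T[M]$. Fix a primitive form $\phi$, a value $s$, and a character $\chi:\T[M]\to\overline{\FF}_2^{\,\times}$. There is a primitive form $\phi_1\equiv\phi\bmod2^k$ such that $\chi$ factors through $\phi_1$. The set $\{q\in B:\phi(q')=s\}$ is a union of intersections of $B$ with geodesics $\phi_1=\mathrm{const}$, and $\chi(q'')$ is constant on each of them. So the sum of $\chi(q'')$ over this set vanishes. Summing over $\chi$ shows that $B\cap\T[2^k]$ is even. After translating, the same holds for every coset of $\T[2^k]$.

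\emph{Small even sets.} Let $p$ be a point of an even set whose differences have $2$-power order. Every closed geodesic through $p$ contains another point of the set. Rational directions fall into three classes modulo $2$. A given point $q\ne p$ is joined to $p$ only in directions of one class, and it is joined to $p$ in all directions of that class only if $q-p$ has order $2$.

Hence a non-empty even set has at least four points. If it has at most six, it lies in a single coset of $\T[2^k]$, and some class of directions is accounted for by a single point. It therefore contains a pair $\{p,p+e\}$ with $e$ of order $2$. If it has exactly four points, it is a coset of $\T[2]$.

Say that $m_A$ is \emph{linear} if it is the evaluation on closed geodesics of a class in $H^1(\T;\FF_2)$. If $B(A)$ is a coset of $\T[2]$, comparison with a translate of $K$ shows that $m_A-1$ is linear. Then $m_A$ is not linear, and it can only be constant if it equals $1$. This proves the lemma for $|B(A)|\le4$. It also shows that if $m_A$ is linear and $|B(A)|\le4$, then $B(A)$ is empty.

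\emph{Six points.} Suppose that $|B(A)|=6$ and $m_A\equiv\epsilon$, and choose a pair $\{p,p+e\}\subset B(A)$. Push the chain defining $S(A)$ forward to the torus $\T/\langle e\rangle$. The boundary of the new chain has at most four points. Its intersection with a closed geodesic is $\epsilon$ times the number of components of the preimage of that geodesic in $\T$. Modulo $2$ this number is linear, being the monodromy of the unramified cover $\T\to\T/\langle e\rangle$. So the boundary is empty, which means that $B(A)$ is invariant under $e$.

Choose $\phi$ with $\phi(e)=\frac12$. Translation by $e$ exchanges the geodesics $\phi=s$ and $\phi=s+\frac12$, and each of them contains an even number of branch points. Hence $4$ divides $|B(A)|=6$, a contradiction. \qed

\end{document}
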